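# Short proofs of the Balan–Wang stability theorems for real phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Wang determined the optimal Lipschitz constants and the worst-case noise amplification of real phase retrieval. We give a short, self-contained proof of their full statement. The global constant follows from one exchange of minima. Both local theorems then follow by inspecting a single measurement, which also enlarges the admissible noise level. We give elementary proofs of their companion results on redundancy and on squared magnitudes. In particular, we prove that Gaussian frames of any fixed redundancy above two are uniformly stable, without an operator-norm estimate or the Wishart density.

## 1. The main theorem

Let $f_1,\dots,f_m$ span $\mathbb R^n$, and put $L=\max_j\|f_j\|$. For $S\subseteq[m]=\{1,\dots,m\}$ define

$$
T_Sx=(\langle x,f_j\rangle)_{j\in S},\qquad T=T_{[m]},\qquad \sigma(S)=\min_{\|u\|=1}\|T_Su\|,
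$$

with $\sigma(\varnothing)=0$. The optimal frame bounds are $A=\sigma([m])^2$ and $B=\|T\|^2$. Set

$$
\Delta=\min_S\sqrt{\sigma(S)^2+\sigma(S^c)^2},\qquad
\omega=\min_{\sigma(S^c)=0}\sigma(S),\qquad
\tau=\min_{\sigma(S)>0}\sigma(S).
$$

The distances between two signals and between their phaseless measurements are

$$
d(x,y)=\min(\|x-y\|,\|x+y\|),\qquad D(x,y)=\big\||Tx|-|Ty|\big\|,
$$

where absolute values are taken coordinatewise. Both are symmetric, positively homogeneous in the pair $(x,y)$, and unchanged when $y$ is replaced by $-y$. The frame is *phase retrievable* if $D=0$ implies $d=0$.

For $\varepsilon>0$, the noise amplification and the local lower Lipschitz constant are

$$
Q_\varepsilon(x)=\sup_{y:\,D(x,y)\le\varepsilon}\frac{d(x,y)}{\varepsilon},\qquad
q_\varepsilon=\sup_{\|x\|=1}Q_\varepsilon(x),\qquad
\rho_\varepsilon(x)=\inf_{y:\,0<d(x,y)\le\varepsilon}\frac{D(x,y)}{d(x,y)}.
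$$

For $x\ne0$, let $\ell_x=\min_j|\langle x,f_j\rangle|$ and $L_x=\max_j\|f_j\|$, both taken over those $j$ with $\langle x,f_j\rangle\neq0$.

**Theorem 1.** *Suppose the frame is phase retrievable.*

**(a)** *For all $x,y$,*
$$\Delta\, d(x,y)\le D(x,y)\le\sqrt B\,d(x,y),$$
*and both constants are optimal. Moreover $0<\tau\le\Delta\le\omega\le\sqrt A$.*

**(b)** *For all $\varepsilon>0$,*
$$\min(1/\varepsilon,1/\omega)\le q_\varepsilon\le1/\Delta.$$
*Moreover $\sup_\varepsilon q_\varepsilon=1/\Delta$, and $q_\varepsilon=1/\omega$ whenever $\varepsilon<\tau$.*

**(c)** *For $x\neq0$,*
$$
\rho_\varepsilon(x)=\sqrt A\quad\text{if }\varepsilon\le\frac{\ell_x}{L_x},
\qquad\quad
Q_\varepsilon(x)=\frac1{\sqrt A}\quad\text{if }\varepsilon<\frac{2\Delta\,\ell_x}{L_x+\Delta}.
$$
*For $x=0$ both equalities hold for every $\varepsilon>0$.*

This contains every assertion of Theorems 4.2 and 4.3 of Balan and Wang [1], in the numbering of the arXiv version. Their statements about limits as $\varepsilon\to0$ are immediate from (b) and (c). They prove the last equality in the range $\varepsilon<2\tau\ell_x/(L+\tau)$, which ours contains because $\tau\le\Delta$ and $L_x\le L$.

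## 2. Previous proofs and what is new

**Previous work.** Balan, Casazza and Edidin [3] characterized phase retrievability by the complement property: one side of every partition of the frame spans. Bandeira, Cahill, Mixon and Nelson [2] found the upper Lipschitz constant, and found the lower one within a factor of $\sqrt2$.

The exact value $\Delta$ is due to [1]. That proof normalizes a pair, chooses a partition to get a lower bound, and then builds and estimates an extremal pair. It does this once for $q_\varepsilon$ and again for $D/d$. Balan and Tsoukanis [4] also give a two-sided proof, and the recent papers [6, 7] quote the formula. Alharbi, Alshabhi, Freeman and Ghoreishi [5] give a short proof that the lower constant is positive, by reduction to orthogonal pairs. They also prove the local lower Lipschitz bound by observing that signs do not change near $x$.

Balan and Wang further show that uniform stability fails at $m=2n-1$ and holds for Gaussian frames with fixed $m/n>2$. For the Gaussian statement they cite a theorem of Wang [8]. Its proof combines a tail bound for the operator norm with a fine net whose mesh is balanced against that bound. The proof in [2, Theorem 20] uses instead an estimate derived from the Wishart eigenvalue density [9]. Sharp decay rates for random frames near $m=2n-1$ appear in [7, 12, 13].

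**What is new.** The contribution is mainly in the proofs.

1. **The global constant is computed by one chain of equalities.** We start from the same scalar identity as [1]. The constraint $d\ge1$ describes a product set, so the minimization separates. No separate sharpness estimate is needed, and $\sup_\varepsilon q_\varepsilon=1/\Delta$ follows by scaling.

2. **One argument proves both local theorems.** In [1] they have separate proofs, and the proof for $Q_\varepsilon$ uses the complement property and a spanning subframe. We add two inequalities for one measurement whose sign changes. This removes the appeal to [3] and improves $\tau$ to $\Delta$ in the noise level. The gain can be arbitrarily large.

3. **The Gaussian theorem is proved directly.** One fixed net and the moment generating function of a chi-squared variable replace the random matrix estimates of [8, 9].

4. **The obstruction extends to $m=2n+o(n)$.** A trace computation gives this for every bounded family of frames, with an explicit bound.

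The two estimates involving $\omega$ in part (b) are streamlined versions of those in [1]. No proof below relies on a result from the references.

## 3. Proof of Theorem 1

For real $a,b$ we have $\big||a|-|b|\big|=\min(|a-b|,|a+b|)$. Choosing one of the two terms in each coordinate amounts to choosing a subset of $[m]$. Hence

$$
D(x,y)^2=\min_S\Big(\|T_S(x-y)\|^2+\|T_{S^c}(x+y)\|^2\Big).\tag{1}
$$

### Part (a)

The vectors $u=x-y$ and $v=x+y$ range independently over $\mathbb R^n$, and $d\ge1$ means $\|u\|\ge1$ and $\|v\|\ge1$. By homogeneity and (1),

$$
\inf_{d>0}\frac{D^2}{d^2}=\inf_{d\ge1}D^2
=\min_S\Big(\min_{\|u\|\ge1}\|T_Su\|^2+\min_{\|v\|\ge1}\|T_{S^c}v\|^2\Big)=\Delta^2.\tag{2}
$$

The minimum is attained at unit vectors $u,v$, so phase retrievability gives $\Delta>0$. The inequalities $\tau\le\Delta\le\omega\le\sqrt A$ now follow from the definitions.

Taking $S=[m]$ and $S=\varnothing$ in (1) gives $D\le\sqrt B\,d$. This is optimal because $D(x,0)=\|Tx\|$.

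### Part (b)

Part (a) gives $q_\varepsilon\le1/\Delta$. Take a pair attaining (2), and swap and rescale its members so that $\|x\|=1$. Then $q_\varepsilon=1/\Delta$ at $\varepsilon=D(x,y)$.

For the lower bound, let $S$ attain $\omega$ and put $t=\min(1,\varepsilon/\omega)$. Choose $u$ with $\|u\|=t$ and $\|T_Su\|=\omega t$. The affine space $u/2+\ker T_{S^c}$ has positive dimension and meets the open unit ball, so it contains a unit vector $x$. Put $y=x-u$. Then $x+y\in\ker T_{S^c}$ and $\|x+y\|\ge2-t\ge t$. Thus $d(x,y)=t$, while $D(x,y)\le\omega t\le\varepsilon$ by (1). Hence $q_\varepsilon\ge t/\varepsilon=\min(1/\varepsilon,1/\omega)$.

Finally, let $\|x\|=1$ and $D(x,y)\le\varepsilon<\tau$. Choose the sign of $y$ so that $\|x+y\|\ge1$, and let $S$ attain (1). Then $\sigma(S^c)\le\varepsilon<\tau$, so $\sigma(S^c)=0$. Therefore
$$\omega\,d(x,y)\le\sigma(S)\|x-y\|\le\varepsilon.$$
So $q_\varepsilon\le1/\omega$, which matches the lower bound because $\varepsilon<\tau\le\omega$.

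### Part (c)

Choose a unit vector $w$ with $\|Tw\|=\sqrt A$ and $\langle x,w\rangle\ge0$. For $y=x+tw$ with $t>0$, we have $d=t$ and $D\le\sqrt A\,t$. Taking $t=\varepsilon$ and $t=\varepsilon/\sqrt A$ shows that $\rho_\varepsilon(x)\le\sqrt A$ and $Q_\varepsilon(x)\ge1/\sqrt A$.

For both reverse inequalities, it suffices to show that no $y$ in the relevant range satisfies $D<\sqrt A\,d$. Suppose $y$ does, and choose its sign so that $d=\|x-y\|$. Then $D<\|T(x-y)\|$. So for some $j$, the numbers $a=\langle x,f_j\rangle$ and $b=\langle y,f_j\rangle$ satisfy $ab<0$. In particular $x\neq0$ and $|a|\ge\ell_x$. Also

$$
|a|+|b|=|a-b|\le L_x\,d,\qquad |a|-|b|\le D.
$$

The first inequality gives $d>\ell_x/L_x$, which is outside the range for $\rho_\varepsilon$. Adding the two and using (a) gives
$$2\ell_x\le L_x\,d+D\le(L_x/\Delta+1)D.$$
So $D\ge2\Delta\ell_x/(L_x+\Delta)$, which is outside the range for $Q_\varepsilon$. ∎

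**Example.** In $\mathbb R^2$ take the frame $e_1,\ e_2,\ e_1+e_2,\ e_1+\eta e_2$ with $0<\eta<1$, and take $x=e_1+e_2$. Then $\ell_x=1$ and $L_x=L=\sqrt2$. The first and last vectors show that $\tau\le\eta$. On the other hand, $\Delta$ is at least its positive value for the first three vectors. As $\eta\to0$, the noise level allowed in [1] tends to zero, while the one in (c) stays bounded below.

## 4. Redundancy two is the threshold for stability

**Theorem 2.** *Let $m\ge2n-1$.*

**(a)** *Every frame satisfies*
$$\Delta\le\omega\le L\sqrt{\frac{m-2n+2}{n}}.$$

**(b)** *Let $f_1,\dots,f_m$ be independent with law $N(0,I/n)$, and put $\nu=\lceil m/2\rceil-n+1$. For every $c>0$,*
$$\mathbb P(\Delta\le c)\le2^m\,5^n\,(2c)^\nu.$$
*In particular, if $m=rn$ with $r>2$, then with probability at least $1-2^{-n}$,*
$$\omega\ge\Delta>\tfrac12\,(10\cdot2^r)^{-2/(r-2)}.$$

At $m=2n-1$, part (a) is inequality (5.1) of [1]. More generally, it shows that $\Delta\to0$ whenever $L$ is bounded and $m=2n+o(n)$. Part (b) gives Theorem 5.3 of [1]. We do not optimize its constant or claim to improve the one in [2].

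**Proof of (a).** The inequality $\Delta\le\omega$ follows from the definitions. If $n=1$, then $\omega\le\sqrt A\le L\sqrt m$, as required.

Let $n\ge2$, and fix $J\subseteq[m]$ of size $N=m-n+2$. For each $j\in J$, the complement of $J\setminus\{j\}$ has only $n-1$ elements, so $\omega\le\sigma(J\setminus\{j\})$. We may therefore assume that $T_J$ is injective, since otherwise $\omega=0$.

The orthogonal projection $\Pi$ of $\mathbb R^J$ onto the range of $T_J$ has trace $n$. So some diagonal entry $p=\Pi_{jj}$ is at least $n/N$. Write $\Pi e_j=T_Ju$. This vector has squared norm $p$, and its $j$th coordinate is $p=\langle u,f_j\rangle\le L\|u\|$. Deleting that coordinate gives

$$
\omega^2\le\frac{p-p^2}{\|u\|^2}\le L^2\Big(\frac1p-1\Big)\le L^2\,\frac{N-n}{n}.\qquad∎
$$

Part (b) uses the familiar idea of bounding a least singular value by the distance from one column to the span of the others; see [10, 12]. Using only the $n$ coordinate directions loses a factor of $\sqrt n$. We use up to $3^n$ directions and lose only a factor of $2$. This costs little, because the union bound over subsets is already exponential. A related device, with a random direction, appears in [11].

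**Proof of (b).** Fix a maximal set $\Theta$ of unit vectors with pairwise distances greater than $1$. The balls of radius $1/2$ about its points are disjoint and lie in the ball of radius $3/2$, so $|\Theta|\le3^n$.

By maximality, each unit vector $u$ is within distance $1$ of some $\theta\in\Theta$. Thus $u=s(\theta+z)$ with $s=\langle u,\theta\rangle\ge1/2$ and $z\perp\theta$. For every matrix $G$ with $n$ columns it follows that

$$
\|Gu\|\ge\tfrac12\,h(G,\theta),\qquad\text{where } h(G,\theta)=\operatorname{dist}\big(G\theta,\,G(\theta^\perp)\big).\tag{3}
$$

Put $k=\lceil m/2\rceil$. Fix $\theta$, and let $G$ be a $k\times n$ matrix of independent standard Gaussians. Then $G\theta$ is a standard Gaussian vector, independent of the restriction of $G$ to $\theta^\perp$. The image of that restriction has codimension at least $k-n+1=\nu$. Conditionally on the restriction, $h^2$ is therefore chi-squared with at least $\nu$ degrees of freedom. Markov's inequality gives

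$$
\mathbb P\big(h\le2c\sqrt n\big)\le e^{n/2}\,\mathbb E\,e^{-h^2/(8c^2)}
\le e^{n/2}\Big(1+\frac1{4c^2}\Big)^{-\nu/2}\le e^{n/2}(2c)^\nu.\tag{4}
$$

If $\Delta\le c$, then the larger side of a minimizing partition contains a set $S$ of size $k$ with $\sigma(S)\le c$. By (3), $h(\sqrt n\,T_S,\theta)\le2c\sqrt n$ for some $\theta\in\Theta$. There are at most $2^m3^n$ pairs $(S,\theta)$. Summing (4) over them and using $3\sqrt e<5$ proves the first bound.

If $m=rn$, then $\nu\ge(r-2)n/2$. The choice $2c=(10\cdot2^r)^{-2/(r-2)}<1$ makes the bound at most $2^{rn}5^n(10\cdot2^r)^{-n}=2^{-n}$. ∎

## 5. Squared magnitudes

For completeness we prove the remaining Lipschitz theorem, [1, Theorem 4.5]. We follow its factorization, and replace its eigenvalue calculation by an explicit orthogonal decomposition. Let $\|\cdot\|_*$ be the nuclear norm. For $d(x,y)>0$ put

$$
V(x,y)=\frac{\big\||Tx|^2-|Ty|^2\big\|}{\|xx^{\mathsf T}-yy^{\mathsf T}\|_*},\qquad
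\mu(x)=\lim_{\varepsilon\to0}\ \inf_{y:\,0<d(x,y)\le\varepsilon}V(x,y),
$$

and define

$$
R(x)=\sum_j\langle x,f_j\rangle^2f_jf_j^{\mathsf T},\qquad
a_0=\min_{\|x\|=1}\lambda_{\min}(R(x)),\qquad
\Lambda^4=\max_{\|x\|=1}\sum_j\langle x,f_j\rangle^4.
$$

**Theorem 3.** *For a phase retrievable frame, $\min V=\inf_x\mu(x)=\sqrt{a_0}>0$ and $\max V=\Lambda^2$. For $x\ne0$, $\mu(x)=\sqrt{\lambda_{\min}(R(x))}/\|x\|$.*

**Proof.** Write $x-y=su$ and $x+y=tv$, with $s,t>0$ and $u,v$ unit vectors. The vectors $z_\pm=(u\pm v)/2$ are orthogonal, their squared norms sum to $1$, and

$$
xx^{\mathsf T}-yy^{\mathsf T}=st\,\big(z_+z_+^{\mathsf T}-z_-z_-^{\mathsf T}\big).
$$

So the nuclear norm is $st$. Factoring each difference of squares gives

$$
V(x,y)^2=\sum_j\langle u,f_j\rangle^2\langle v,f_j\rangle^2=\langle R(v)u,u\rangle.
$$

Every pair of unit vectors $u,v$ occurs. The minimum of this expression is therefore $a_0$. It is attained, so it is positive by phase retrievability. The maximum is $\Lambda^4$, by Cauchy–Schwarz and the choice $u=v$.

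Fix $x\ne0$. Up to sign, the points near $x$ are $y=x-su$ with $u$ an arbitrary unit vector. As $s\to0$, we have $v\to x/\|x\|$ uniformly in $u$. Minimizing over $u$ gives the formula for $\mu(x)$. Since also $\mu(0)\ge\min V$, the infimum of $\mu$ is $\sqrt{a_0}$. ∎
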